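\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathcal C}
\newcommand{\Arc}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Hy}{\mathbb H}
\newcommand{\tw}{\operatorname{tw}}
\newcommand{\collar}{\operatorname{\mathbf{collar}}}

\begin{document}
\title{Shears and the convergence of Kleinian surface groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brock, Bromberg, Canary and Lecuire proved that a sequence of Kleinian surface
groups has a convergent subsequence exactly when its end invariants bound
projections along some subsequence. We give a shorter proof, organized around one
elementary estimate for the complex shear of a curve across a short geodesic.
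The estimate serves for both implications. Wrapping appears as an integer in a
linear equation, and no geometric limits are taken.
\end{abstract}
\maketitle

\section{Introduction}

Thurston's Double Limit Theorem gives convergence for Kleinian surface groups
whose two ends degenerate in transverse directions. Transversality is not
necessary: in the wrapping examples of Anderson and Canary \cite{AC}, both ends
twist about the same curve and the groups still converge. Brock, Bromberg, Canary
and Lecuire found the exact criterion. Our purpose is to give a short proof of it.

\begin{theorem}[{\cite[Theorem 1.1]{BBCL}}]\label{main}
Let $S$ be a compact orientable surface. A sequence $\{\rho_n\}$ in $AH(S)$, with
end invariants $\{\nu_n^\pm\}$, has a convergent subsequence if and only if it
has a subsequence whose end invariants bound projections.
\end{theorem}

We recall the terminology. The space $AH(S)$ consists of conjugacy classes of
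discrete faithful representations $\rho:\pi_1(S)\to\mathrm{PSL}(2,\C)$ under which
peripheral elements are parabolic. An end invariant $\nu$ consists of a multicurve,
its \emph{parabolic locus}, and an ending lamination or a finite area hyperbolic
structure on each complementary component. For a curve $d$, the number $l_\nu(d)$ is
$0$ if $d$ is in the parabolic locus, the length of $d$ if $d$ lies in one of the
hyperbolic structures, and $\infty$ otherwise.

Subsurfaces are connected and essential, and pairs of pants are omitted from all
subsurface projections. We call $Y$ \emph{adjacent} to $d$ if $d$ is a component of
$\partial Y$, the annulus $\collar(d)$ included. Fix a finite collection $\mu$ of
curves binding $S$, and put
$$m(\nu,d,\mu)=\max\Big\{\sup_{Y\text{ adjacent to }d}d_Y(\nu,\mu),\ \frac1{l_\nu(d)}\Big\}.$$
Leaving $\collar(d)$ out of the supremum defines $m^{na}(\nu,d,\mu)$. The sequence
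$\{\nu_n^\pm\}$ \emph{bounds projections} if
\begin{enumerate}
\item[(a)] for some $K$, all geodesics in $\CC(S)$ from $\pi_S(\nu_n^+)$ to
$\pi_S(\nu_n^-)$ pass within $K$ of $\mu$, and
\item[(b)] each curve $d$ satisfies one of the following.
\begin{enumerate}
\item[(i)] For some sign $\beta$, $m(\nu_n^\beta,d,\mu)$ is eventually bounded.
\item[(ii)] Both $m^{na}(\nu_n^\pm,d,\mu)$ are eventually bounded, and there are
integers $w$ and $s_n$, with $|s_n|\to\infty$, for which
$$d_Y(D_Y^{s_nw}\nu_n^+,\mu)\quad\text{and}\quad d_Y(D_Y^{s_n(w-1)}\nu_n^-,\mu)$$
are eventually bounded. Here $Y=\collar(d)$ and $D_Y$ is the right Dehn twist.
\end{enumerate}
\end{enumerate}

The idea is the following. If $d$ has small complex length $\lambda$, the boundary
of a tube about $d$ is modeled on $\C/(\Z+\omega\Z)$, where $\omega=\pm2\pi i/\lambda$.
A curve $c$ crossing $d$ has a \emph{shear} $\sigma(c)\in\C$, the displacement
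between the places where two consecutive arcs of $c-d$ reach the tube. We prove
two things. First, as long as the non-annular projections adjacent to $d$ stay bounded,
$\sigma(c)$ changes like the twisting number $\tw(c)$. Second, if $c$ has bounded
length then $\sigma(c)=k\omega+O(1)$, where $k$ is the number of times $c$ winds
about the tube. Comparing a fixed curve $t$ with bounded length curves $c^\pm$
from the two ends gives
$$\tw(t)-\tw(c^+)=k\omega+O(1),\qquad \tw(t)-\tw(c^-)=(k-1)\omega+O(1).$$
This is (b)(i) if $k$ is $0$ or $1$, and (b)(ii) otherwise. Conversely, (b) forces
$\sigma(t)$ to be bounded modulo $\omega$, which lets us glue convergent pieces
across $d$.

\medskip\noindent{\bf Relation to earlier work.}
Ito \cite{Ito} settled the case of the punctured torus, and Ohshika \cite{Oh}
obtained convergence and divergence theorems for general surfaces; see \cite{Lec}
for a survey. The only earlier proof of Theorem \ref{main} that we know is that of
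\cite{BBCL}. It obtains necessity by immersing a compact core in a geometric limit.
For sufficiency it builds compatible pairs of bounded length multicurves, maps
auxiliary model manifolds into $N_{\rho_n}$, and removes the wrapping by an
argument based on work of Kerckhoff and Thurston. The shear estimate replaces all
of these steps.

Beyond standard tools we quote three theorems, stated in Section \ref{quoted}: one
of Minsky \cite{M1} and two of Brock, Bromberg, Canary and Minsky \cite{BBCM}. All
three are also inputs to \cite{BBCL}, although that paper uses the first half of
\cite[Theorem 1.3]{BBCM} and we use the second. The results of \cite{BBCM} rest on
the bilipschitz model of \cite{BCM}, so our proof still depends on the model
through them. The two statements we take from \cite{BBCM} concern only non-annular
subsurfaces, and say nothing about twisting or wrapping.

The shear is a coarse form of the Maskit slice parameter, as used in the study of
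wrapping by Ito and Bromberg \cite{Ito,Br}, and the role of $2\pi i/\lambda$ goes
back to Minsky's Pivot Theorem \cite{M0}. Our bound on the shear by distance in an
arc graph adapts to tubes the upper bound on cusp height of Futer and Schleimer
\cite{FS}. Lemma \ref{arcs} is a case of the distance estimate of Masur and
Schleimer \cite{MS}, and Lemma \ref{pieces} adapts the argument of
\cite[Lemmas 2.3 and 6.2]{BBCL}. We prove both.

\medskip\noindent{\bf Outline of the paper:}
Section \ref{background} gathers background. The shear estimate is proved in
Section \ref{shear}, without the three quoted theorems. Sections \ref{nec} and
\ref{suff} establish necessity and sufficiency, and Section \ref{conc} concludes.

\section{Background}\label{background}

In this section we fix notation and state the results we use. We may assume that
$S$ contains a curve, by which we mean an essential non-peripheral simple closed
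curve. A term $O(1)$ is bounded in terms of $S$ and the constants in the statement
at hand. For sequences, it is bounded independently of $n$, for large $n$.

\subsection{Subsurface projections, twisting and arcs}

We follow \cite{MM}. Disjoint curves or arcs which cut $Y$ have projections at
distance $O(1)$, and $d_Y$ is bounded in terms of intersection number, uniformly in
$Y$. So in condition (b) we may replace $\mu$ by any fixed curve crossing $d$.

Give ${\rm int}(S)$ a complete finite area hyperbolic metric, with universal cover
$\Hy^2$. Orient $d$, represent it by $\delta\in\pi_1(S)$, and parametrize the axis
$d_0$ of $\delta$ so that $\delta$ translates by $1$. For any other lift $e$ of $d$,
let $\tau(e)\in\R$ be the orthogonal projection to $d_0$ of the forward endpoint of
$e$. A crossing of a curve $c$ with $d$ gives a lift of $c$ through $d_0$. Let $e_-$
and $e_+$ be the next lifts of $d$ which it meets to the left and right of $d_0$,
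and set
$$\tw(c)=\tau(e_+)-\tau(e_-).$$
The half-plane behind $e_\pm$ projects within $1$ of $\tau(e_\pm)$, so up to $O(1)$
this is the usual twisting number and is independent of the crossing. For
$Y=\collar(d)$, and with the two sides suitably named,
\begin{equation}\label{twist}
d_Y(c,c')=|\tw(c)-\tw(c')|+O(1),\qquad \tw(D_Y^sc)=\tw(c)+s+O(1).
\end{equation}

Let $Z$ be a compact orientable surface with $\chi(Z)<0$, and let $b$ be a boundary component.
Let $\Arc(Z)$ be the graph of essential simple arcs with both ends on $b$, with edges
for disjointness. It is connected \cite{Ha}. A \emph{witness} is a non-annular
subsurface $Y\subseteq Z$ with $b\subset\partial Y$. Every essential arc starting on $b$ cuts
every witness.

\begin{lemma}\label{arcs}
If $\alpha,\alpha'\in\Arc(Z)$ and $d_Y(\alpha,\alpha')\le K$ for every witness $Y$,
then their distance in $\Arc(Z)$ is bounded in terms of $K$ and $Z$.
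\end{lemma}

\begin{proof}
We induct on complexity. For a pair of pants, $\Arc(Z)$ is a point. For a one-holed
torus or four-holed sphere, arcs correspond bijectively to the curves they miss.
As $\CC(Z)$ has finitely many edges up to homeomorphism, adjacent curves give arcs
at bounded distance, and the bound on $d_Z$ suffices.

Otherwise take a tight geodesic $v_0,\dots,v_k$ in $\CC(Z)$, with $v_0$ missing
$\alpha$, $v_k$ missing $\alpha'$, and $k\le K+O(1)$. By tightness, the indices $i$
for which $v_i$ misses a given witness $Y$ form an interval \cite[Section 4]{MM}. So
if $v_i$ cuts $Y$, it is joined to $\alpha$ or $\alpha'$ through successively disjoint
terms which all cut $Y$, and $d_Y(v_i,\alpha)=O(1)$.

Let $Z_i$ and $Z_i'$ be the components of $Z-v_i$ and $Z-(v_i\cup v_{i+1})$
containing $b$. For $0\le i<k$ pick $\alpha_i\in\Arc(Z_i')$ disjoint from an initial
arc of $\alpha\cap Z_i'$, and put $\alpha_{-1}=\alpha$ and $\alpha_k=\alpha'$. A
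witness $Y$ in $Z_i$ or $Z_{i+1}$ either lies in $Z_i'$, and is cut by that initial
arc, or is cut by $v_i\cup v_{i+1}$. Either way $d_Y(\alpha_i,\alpha)=O(1)$. Now apply
the inductive hypothesis to $\alpha_{i-1},\alpha_i\in\Arc(Z_i)$ and sum over $i$.
\end{proof}

\subsection{End invariants and topological ordering}

By Bonahon \cite{Bo}, we may identify $N_\rho=\Hy^3/\rho(\pi_1(S))$ with
${\rm int}(S)\times\R$, so that the cusps of $\partial S$ are products and $\nu^+$
describes the end at $+\infty$. We write $\ell_\rho$ for translation length. The
projection $\pi_Y(\nu)$ is that of the generalized marking formed by the parabolic
locus, the ending laminations, and a shortest marking of each hyperbolic structure.
We use two standard facts, which hold equally for $\nu^-$.
\begin{enumerate}
\item[(E1)] The nearest point retraction from the conformal boundary is
$2$-Lipschitz \cite{EMM}. So a curve $c$ in a geometrically finite piece of $\nu^+$ has a
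representative of length at most $2l_{\nu^+}(c)$ on the boundary of the convex core,
which can be pushed to $+\infty$ outside the core.
\item[(E2)] A geometrically infinite end has a product neighborhood and is exited by
geodesics representing curves of length $O(1)$. Every Hausdorff limit of these
curves contains the ending lamination \cite{Bo}.
\end{enumerate}

Let $d^*$ be the geodesic representative of $d$ or, if $\rho(d)$ is parabolic, a
loop far out in the cusp. A loop disjoint from $d^*$ \emph{lies above} $d$ if it can
be homotoped to $+\infty$ in the complement of $d^*$, or if $d^*$ can be homotoped to
$-\infty$ in its complement. \emph{Below} is defined symmetrically. In particular,
loops lie below an upward-pointing cusp, in agreement with the convention of
\cite[Section 2.4]{BBCL}.

\begin{lemma}\label{ends}
Given $K$, there is $L$ such that if $l_{\nu^+}(d)\ge1/K$, then some curve $c^+$
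crossing $d$ has the following properties.
\begin{enumerate}
\item $d_Y(c^+,\nu^+)=O(1)$ for all $Y$ adjacent to $d$.
\item $c^+$ is represented by a loop of length at most $L$. If $\rho(d)$ is
loxodromic and this loop misses $d^*$, then it lies above $d$.
\end{enumerate}
Likewise there is a curve $c^-$ for $\nu^-$, with ``below'' in place of ``above''.
\end{lemma}

\begin{proof}
If $d$ crosses a curve of the parabolic locus, take that curve, represented far out
in its cusp. If $d$ lies in a geometrically finite piece, take a base curve of the
shortest marking which crosses $d$ or, if $d$ is itself a base curve, its
transversal. Its length is bounded in terms of $K$, and (E1) applies.

Otherwise $d$ lies in the support of an ending lamination. Choose a lifted leaf
through $d_0$, crossing $e_-,d_0,e_+$ in turn. Any curve far enough along the sequence
in (E2) lies above $d$ and has a lift crossing the same three lines. It then shares
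with the lamination an arc on each side of $d$, and a twisting number. This gives (1).
\end{proof}

\subsection{Curves of bounded length}\label{quoted}

Let $\CC(\rho,L)$ be the set of curves $c$ with $\ell_\rho(c)\le L$. The constants
below are independent of $\rho\in AH(S)$ and of the subsurface.

\begin{theorem}[{\cite[Theorem B]{M1}}]\label{short}
Given $L$ and $\epsilon>0$, there is $R$ such that $\ell_\rho(\partial Y)\le\epsilon$
whenever $Y$ is a proper subsurface, possibly an annulus, and $\pi_Y(\CC(\rho,L))$
has diameter at least $R$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{BBCM}}]\label{hull}
For all large enough $L$ there is $R$ with the following property. If $W\subseteq S$ is
non-annular, then $\pi_W(\CC(\rho,L))$ is within Hausdorff distance $R$ of any geodesic
from $\pi_W(\nu^+)$ to $\pi_W(\nu^-)$. If $d_W(\nu^+,\nu^-)>R$, the same holds for
$\CC(\rho,L)\cap\CC(W)$, which is non-empty.
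\end{theorem}

\begin{theorem}[{\cite[Theorem 1.3]{BBCM}}]\label{order}
Given $L$, there is $R$ with the following property. Suppose that $t\in\CC(\rho,L)$
crosses $d$, and that $Y$ is non-annular and adjacent to $d$. If $d_Y(t,\nu^-)>R$ then
$t^*$ lies above $d$, and if $d_Y(t,\nu^+)>R$ then $t^*$ lies below $d$.
\end{theorem}

\subsection{Thin parts and pleated surfaces}

Every finite-leaved lamination is realized by a pleated surface, noded along the
closed leaves which are parabolic \cite[Section 3]{M1}. Given $L\ge1$, there is
$\epsilon=\epsilon(S,L)<1$ such that, for all $\rho$ and $d$:
\begin{enumerate}
\item[(T1)] If a point of $\Hy^3$ is moved less than $\epsilon$ by $\rho(\delta)$ and at
most $L$ by $\rho(\gamma)$, then $\gamma\in\langle\delta\rangle$.
\item[(T2)] If $\tilde f$ is the lift of such a pleated surface and $\rho(\delta)$ moves
$\tilde f(y)$ less than $\epsilon$, then $\delta$ moves $y$ less than $1$.
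\end{enumerate}
The first is the Margulis Lemma for $\delta$ and $\gamma\delta\gamma^{-1}$. The second
follows from the first and Thurston's observation that only the thin part of a
pleated surface reaches deep into the thin part of $N_\rho$ \cite[Lemma 3.1]{M1}.

\section{The shear across a short curve}\label{shear}

In this section we define the shear and prove the estimate on which the paper
rests. Fix $L\ge1$, take $\epsilon$ as above, and put $C=8/\epsilon$. Let $\lambda$ be the
complex length of $\rho(\delta)$, with $|{\rm Im}\,\lambda|\le\pi$, and with $\lambda=0$ in the
parabolic case. We assume throughout the section that
\begin{equation}\label{small}
|\lambda|\le\frac{\epsilon}{10|\chi(S)|}.
\end{equation}

\subsection{Winding numbers and shears}

Normalize $\rho(\delta)$ to be $z\mapsto e^\lambda z$ or $z\mapsto z+1$, and set
$\zeta=(\log z)/\lambda$ or $\zeta=z$ accordingly. In the first case $\zeta$ is multivalued.
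Extend $\zeta$ into $\Hy^3$, off the axis, so that it is constant along rays perpendicular to the axis,
or along vertical lines. For $s\in\C$, let $\rho(\delta)^s$ be the M\"obius
transformation which adds $s$ to $\zeta$.

Let $U$ be the open convex set of points moved less than $\epsilon$ by $\rho(\delta)$. For a
lift $e=gd_0$, put $U(e)=\rho(g)U$, and let $x(e)$ be the attracting or only fixed point
of $\rho(g\delta g^{-1})$. By (T1) the sets $U(e)$ are pairwise disjoint.

Let $A\subset U$ be the $\delta$-invariant lift of $d^*$. Under the identification
$\Hy^3\cong\Hy^2\times\R$, it lies in $B\times[-T,T]$, for some $T$ and some metric
neighborhood $B$ of $d_0$. We call the two components of $(\Hy^2-B)\times\R$ the
\emph{far left} and the \emph{far right}. Let $\kappa$ be a path missing $A$, from $y_-$ in the
far left to $y_+$ in the far right. Form a loop by traveling from $y_-$ to $y_+$ over
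$B\times[-T,T]$ and returning along $\kappa$. The \emph{winding number} $k$ of $\kappa$ is the
linking number of this loop with $A$, signed so that a path under $B\times[-T,T]$ has $k=1$.

A loop representing $c$ and missing $d^*$ has a winding number at each crossing of $c$
with $d$, namely that of a long segment of the corresponding lift. We note that
\begin{equation}\label{sides}
k=0\ \text{ if the loop lies above }d,\qquad k=1\ \text{ if it lies below }d.
\end{equation}
Indeed, a finite part of the given homotopy puts the lift entirely over, or entirely
under, $A$. It moves points a bounded distance in $\Hy^2$, so for a long enough segment
it preserves the linking number.

Let $\omega$ be the integral of $d\zeta$ around a loop of linking number one. In the
parabolic case $\omega=0$. Otherwise $\omega=\pm2\pi i/\lambda$, and
$|\omega|>7|\chi(S)|C$ by \eqref{small}. Fix a branch $\zeta^+$ of $\zeta$ on the simply connected set
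$\Hy^3-B\times(-\infty,T]$. Then
\begin{equation}\label{monodromy}
\zeta^+(y_+)-\zeta^+(y_-)=k\omega+\int_\kappa d\zeta .
\end{equation}

For each lift $e=gd_0\ne d_0$ we now single out a value $h(e)$ of $\zeta(x(e))$. In the
parabolic case there is only one. Otherwise the axis $\rho(g)A$ eventually stays in
the far left or far right, and $h(e)$ is the limit of $\zeta^+$ along it in the forward direction. The
\emph{shear} of $c$ at a crossing with $d$ is
$$\sigma(c)=h(e_+)-h(e_-).$$

\begin{proposition}\label{estimate}
Assume \eqref{small}, and let $c$ and $c'$ be curves crossing $d$.
\begin{enumerate}
\item If $d_Y(c,c')\le K$ for all non-annular $Y$ adjacent to $d$, then, for any
choice of crossings,
$$\sigma(c)-\sigma(c')=\tw(c)-\tw(c')+O(1).$$
\item If $c$ is represented by a loop of length at most $L$, then this loop misses
$d^*$, and
$$\sigma(c)=k\omega+O(1),$$
where $k$ is the winding number of the loop at one of its crossings.
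\end{enumerate}
The bounds depend only on $S$, $L$ and $K$.
\end{proposition}

\subsection{Proof of the estimate}

Both parts come from the fact that convex sets outside $U$ cast small shadows.

\begin{lemma}\label{shadow}
On a convex set disjoint from $U$, together with its ideal boundary, any branch of
$\zeta$ varies by at most $C$.
\end{lemma}

\begin{proof}
The set lies in a half-space disjoint from $U$, so it suffices to consider the disk
$\{|z-a|\le r\}$ bounding this half-space. In the parabolic case $r$ is at most
the height $1/(2\sinh(\epsilon/2))\le1/\epsilon$ of $\partial U$. Otherwise let $R$ be the radius of
$U$. Then $|a|/r\ge\cosh R$, and the displacement formula gives
$\sinh(\epsilon/2)\le|\sinh(\lambda/2)|\cosh R$. Hence
$r/|a|\le2|\lambda|/\epsilon\le1/2$, and $|\log(z/a)|\le4|\lambda|/\epsilon$ on the disk.
\end{proof}

An ideal triangulation of $S-d$ lifts to a graph whose vertices are the lifts of $d$
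and the cusp points of $\Hy^2$.

\begin{lemma}\label{edges}
If two lifts $e,e'$ of $d$ are joined in such a graph by a path of $j$ edges which
avoids the vertex $d_0$, then $|h(e)-h(e')|\le jC$.
\end{lemma}

\begin{proof}
Spin the triangulation about $d$ in the forward direction, and realize the result by a
pleated surface $f$. The edges of the path become leaves which neither meet $d_0$ nor
are asymptotic to it. Each is disjoint from its $\delta$-translate, so it avoids the
collar of points moved less than $1$ by $\delta$. By (T2) its image is a geodesic
missing $U$, along which $\zeta$ varies by at most $C$. These geodesics form a chain from
$x(e)$ to $x(e')$, which settles the parabolic case.

In the loxodromic case we must check the branches. The leaves, $e$ and $e'$ lie in
one component $H$ of the complement of the collar, say the left one. It is simply
connected and $\tilde f(H)$ misses $U$. The projection of $f$ to ${\rm int}(S)$ is properly
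homotopic to the identity, so its lift extends by the identity to the circle at
infinity. Thus $\tilde f$ sends a connected neighborhood of the open ideal arc of $H$ into the
far left, and $\zeta^+\circ\tilde f$ extends from there to a branch of $\zeta\circ\tilde f$ on $H$.
This branch has equal limits along asymptotic geodesics. Its limits along $e$ and
$e'$ are $h(e)$ and $h(e')$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}(1)]
In a lifted ideal triangulation, the edges leaving $d_0$ on one side form a fan.
Their far endpoints $v_i$ are ordered along $d_0$, consecutive ones are joined by an
edge, and $\delta v_i=v_{i+p}$ with $p\le6|\chi(S)|$. By Lemma \ref{edges}, if $e=v_i$ and
$e'=v_{i'}$ are lifts of $d$ and $|i-i'|\le p$, then
\begin{equation}\label{fan}
|h(e)-h(e')|\le pC\quad\text{and}\quad|\tau(e)-\tau(e')|\le1 .
\end{equation}
In particular $h(\delta e)-h(e)-1$ is a multiple of $\omega$ of modulus at most $pC+1$, and so is zero.

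Given an oriented essential simple arc $\alpha$ in $S-d$ with both ends on $d$, lift it to run
from $d_0$ to $e$, and put $u(\alpha)=h(e)-\tau(e)$. We have just seen that this is
independent of the lift. Disjoint arcs lie in a common triangulation, so by
\eqref{fan} their values of $u$ differ by $O(1)$ if they leave $d$ on the same side.

Let $\alpha_\pm$ be the arcs of $c-d$ leaving the chosen crossing, and define $\alpha_\pm'$
likewise for $c'$. Then
$$\sigma(c)-\tw(c)=u(\alpha_+)-u(\alpha_-).$$
Cut $S$ along $d$, let $b$ be the copy of $d$ from which $\alpha_+$ starts, and let $Z$ be
the component containing $b$. Choose vertices of $\Arc(Z)$ disjoint from $\alpha_+$ and from
$\alpha_+'$. Every witness is adjacent to $d$, so by Lemma \ref{arcs} these vertices are at
distance $O(1)$. Hence $u(\alpha_+)-u(\alpha_+')=O(1)$. The same holds for $\alpha_-$ and $\alpha_-'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{estimate}(2)]
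By part (1) with $c'=c$, we are free to choose the crossing. Let $\gamma$ represent $c$, and
let $P$ be the convex set of points moved at most $L$ by $\rho(\gamma)$. It contains a lift
$\tilde c$ of the loop, and by (T1) it misses every $U(e)$. Let $e_j$, $j\in\Z$, be the lifts
of $d$ crossing the axis of $\gamma$, in order. The distance from $P$ to $U(e_j)$ is
periodic in $j$. \emph{Choose the crossing at which it is largest.} After conjugating,
reindexing and perhaps inverting $\gamma$, we may assume that this is $e_0=d_0$, that
$e_{\pm1}=e_\pm$, and that $\gamma$ translates to the right.

For $j\ne0$, a shortest segment from $P$ to $\overline{U(e_j)}$ misses $U$, for otherwise $U$
would be strictly closer to $P$ than $U(e_j)$ is. Fix $y\in\tilde c$, and apply Lemma
\ref{shadow} to $P$, to this segment and to $\overline{U(e_j)}$. We find that every $h(e_j)$
lies within $3C$ of $\zeta(y)+\omega\Z$. In the parabolic case we are done.

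Otherwise, $e_j$ and $e_{j+1}$ are joined by a lift of an arc of $c-d$, which is an edge
of some triangulation. So $|h(e_j)-h(e_{j+1})|\le C$ unless one of the indices is $0$.
As $|\omega|>7C$, all the $h(e_j)$ with $j>0$ are within $3C$ of a single point of
$\zeta(y)+\omega\Z$, and likewise for $j<0$. Therefore
$$\sigma(c)=h(\gamma^nd_0)-h(\gamma^{-n}d_0)+O(1)\qquad\text{for all }n>0.$$
Let $\Sigma$ be the union of $A$ and a path from $A$ to $y$. As $n\to\pm\infty$, the connected set
$\rho(\gamma)^n\Sigma$ eventually lies in the far right or far left, and it shrinks to a
fixed point of $\rho(\gamma)$. Hence $h(\gamma^nd_0)-\zeta^+(\rho(\gamma)^ny)\to0$. Now apply
\eqref{monodromy} to the segment of $\tilde c$ from $\rho(\gamma)^{-n}y$ to $\rho(\gamma)^ny$. The
integral is at most $C$ in modulus, since $\tilde c\subset P$.
\end{proof}

\section{End invariants of convergent sequences}\label{nec}

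In this section we read condition (b) off the shear estimate. A subscript $n$ refers
to $\rho_n$.

\begin{proposition}\label{necessity}
If $\rho_n\to\rho$ in $AH(S)$, then a subsequence of $\{\nu_n^\pm\}$ bounds projections.
\end{proposition}

\begin{proof}
A curve of $\mu$ has bounded length in $N_{\rho_n}$, so Theorem \ref{hull} with $W=S$
gives (a). There are countably many curves, so by a diagonal argument it suffices to obtain
(b) for one curve $d$ along a subsequence. Only finitely many curves are parabolic for
$\rho$. Hence we may fix a curve $t$ crossing $d$ which is loxodromic for $\rho$, and for $\rho_n$
when $n$ is large. Its length is bounded.

Suppose that $\rho(d)$ is loxodromic. Then $\ell_{\rho_n}(d)$ is bounded below, and by (E1) so is
$l_{\nu_n^+}(d)$. Let $c_n^+$ be given by Lemma \ref{ends}. Theorem \ref{short} bounds
$d_Y(t,c_n^+)$ for all $Y$ adjacent to $d$, so (b)(i) holds.

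Now suppose that $\rho(d)$ is parabolic, so that $\lambda_n\to0$. Pass to a subsequence along
which each of $m^{na}(\nu_n^\pm,d,\mu)$ is bounded or tends to $\infty$. For each sign $\beta$ for
which it is bounded, Lemma \ref{ends} provides curves $c_n^\beta$. Let $L$ bound the lengths
of their loops and of $t^*$. Proposition \ref{estimate} applies for large $n$, and gives
$\sigma_n(t)=k_n\omega_n+O(1)$, where $k_n$ is a winding number of $t^*$. With \eqref{sides},
it also gives
\begin{align}
\tw(t)-\tw(c_n^+)&=k_n\omega_n+O(1)&&\text{if $m^{na}(\nu_n^+,d,\mu)$ is bounded,}\label{top}\\
\tw(t)-\tw(c_n^-)&=(k_n-1)\omega_n+O(1)&&\text{if $m^{na}(\nu_n^-,d,\mu)$ is bounded.}\label{bottom}
\end{align}

If $m^{na}(\nu_n^+,d,\mu)\to\infty$, then $t^*$ lies below $d$ for large $n$. When a projection
is large, this is Theorem \ref{order}. When $l_{\nu_n^+}(d)<\epsilon/2$, we can homotope $d^*$
within the image of $U$, which misses $t^*$, either out an upward-pointing cusp or to the
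loop given by (E1), and from there to $+\infty$ outside the convex core. So $k_n=1$. In the same way, $k_n=0$ for large $n$ if
$m^{na}(\nu_n^-,d,\mu)\to\infty$.

If $k_n=0$ along a subsequence, then $m^{na}(\nu_n^+,d,\mu)$ must therefore be bounded. By
\eqref{top} and \eqref{twist} the annular projection is bounded as well, so (b)(i) holds
with $\beta=+$. Similarly, if $k_n=1$ along a subsequence, then (b)(i) holds with $\beta=-$.

In the remaining case both $m^{na}(\nu_n^\pm,d,\mu)$ are bounded, so $\rho_n(d)$ is loxodromic,
$|\omega_n|\to\infty$, and both equations hold. Their left sides are real, so
${\rm Im}\,\omega_n$ and $k_n{\rm Im}\,\omega_n$ are bounded. Moreover $|{\rm Im}\,\omega_n|$ is bounded below.
If not, along a subsequence the lattices $\Z+\omega_n\Z$ contain non-zero vectors $j_n+j_n'\omega_n\to0$, where
necessarily $j_n\ne0$. As $\rho_n(\delta)^s=\exp(s\log\rho_n(\delta))$ and the logarithms converge,
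$$\rho_n(\delta^{j_n})=\rho_n(\delta)^{j_n+j_n'\omega_n}\to{\rm id}.$$
This contradicts J{\o}rgensen's inequality \cite{Jo} for $\rho_n(\delta^{j_n})$ and $\rho_n(g)$, where
$g\notin\langle\delta\rangle$ is fixed.

So $k_n$ is bounded, and equals a constant $w$ along a subsequence. Let $s_n$ be an integer
nearest to $\omega_n$. Then $|s_n|\to\infty$ and $\omega_n=s_n+O(1)$. By \eqref{twist},
equations \eqref{top} and \eqref{bottom} are now condition (b)(ii).
\end{proof}

\section{From bounded projections to convergence}\label{suff}

In this section we first obtain convergence off a multicurve of pinched curves, and then
use the shear to glue the pieces together.

\begin{proposition}\label{sufficiency}
If $\{\nu_n^\pm\}$ bounds projections, then $\{\rho_n\}$ has a convergent subsequence.
\end{proposition}

We pass to subsequences freely. Choose a subsequence and a multicurve $q$, possibly
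empty, such that $\ell_{\rho_n}(q)\to0$ and $q$ has as many components as possible. Then
every other curve disjoint from $q$ has length eventually bounded away from $0$.

\subsection{Away from the pinched curves}

\begin{lemma}\label{pieces}
For each component $W$ of $S-q$, a subsequence of $\rho_n|_{\pi_1(W)}$ converges up to
conjugation.
\end{lemma}

\begin{proof}
Suppose first that $W$ is not a pair of pants. Call a sequence $a_n\in\CC(W)$
\emph{controlled} if $\ell_{\rho_n}(a_n)$ and $d_W(a_n,\mu)$ are eventually bounded.

\emph{A controlled sequence exists.} Some geodesic from $\pi_W(\nu_n^+)$ to $\pi_W(\nu_n^-)$ has
a point $v_n$ at bounded distance from $\pi_W(\mu)$. This is (a) if $W=S$, and otherwise it
follows from (b) for a curve of $q$ adjacent to $W$. Apply Theorem \ref{hull} with $L$ large. If
$d_W(\nu_n^+,\nu_n^-)>R$, it gives a curve in $W$ of length at most $L$ within $R$ of $v_n$. If
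not, every curve in $W$ of length at most $L$ is within $2R$ of $v_n$, and Bers' theorem
\cite{Bu} provides one on a pleated surface realizing $q$.

\emph{Every controlled sequence has a constant subsequence.} If not, we may assume that the
$a_n$ are distinct and have a Hausdorff limit. Consider a minimal sublamination of the limit.
If it is a closed leaf, let $Y$ be its collar; the $a_n$ cross it at angles tending to $0$,
so $d_Y(a_n,\mu)\to\infty$. Otherwise let $Y$ be the subsurface it fills; then
$d_Y(a_n,\mu)\to\infty$ by \cite{Kl}. In particular $Y\ne W$, so $Y$ is adjacent to a curve
$d\in\CC(W)$. Apply (b) to $d$, and take $c_n^\beta$ from Lemma \ref{ends}. In case (i),
$d_Y(a_n,c_n^\beta)\to\infty$. In case (ii), $d_{\collar(d)}(c_n^+,c_n^-)=|s_n|+O(1)\to\infty$.
Either way $\ell_{\rho_n}(d)\to0$ by Theorem \ref{short}, contrary to the choice of $q$.

We thus have a fixed curve $a\in\CC(W)$ of bounded length. Let $X_n$ be the structure on $W$
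induced by a pleated surface realizing $q\cup a$. Extend $a$ to a pants decomposition of
bounded length in $X_n$ \cite{Bu}. Its curves form controlled sequences, so we may take them constant.
Their lengths are then bounded below, in $N_{\rho_n}$ and hence in $X_n$. So their shortest
transversals in $X_n$ also form controlled sequences, and we may take these constant too.

The Fenchel--Nielsen lengths and twists of $X_n$ are now bounded, and the interior lengths are bounded below. If $W$ is a pair of
pants, this holds for any pleated surface realizing $q$. In both cases fixed generators of
$\pi_1(W)$ are represented by loops of bounded length at a basepoint of $X_n$. Since pleated
surfaces are $1$-Lipschitz, the lemma follows.
\end{proof}

\subsection{Across the pinched curves}

\begin{proof}[Proof of Proposition \ref{sufficiency}]
Pass to a subsequence along which Lemma \ref{pieces} gives convergence for every $W$. The
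limits are discrete and faithful \cite{Jo}. Call a component $V$ of the preimage of $S-q$ in
$\Hy^2$ a \emph{region}. A sequence $y_n\in\Hy^3$ is a \emph{center} for $V$ if
$d(y_n,\rho_n(g)y_n)$ is bounded for each $g$ stabilizing $V$. Every region has a center, and any
two centers for it stay a bounded distance apart, because the limit is non-elementary.

It suffices to show that centers of neighboring regions stay a bounded distance apart. For then
the same holds for any two regions. Since $\rho_n(g)y_n$ is a center for $gV$, it follows that
$d(y_n,\rho_n(g)y_n)$ is bounded for every $g\in\pi_1(S)$, and a subsequence converges in $AH(S)$.

So let $V_-$ and $V_+$ be the regions to the left and right of a lift $d_0$ of a curve $d$ of $q$.
The limit of $\rho_n(\delta)$ is parabolic, so $\lambda_n\to0$ and Proposition \ref{estimate} applies for
large $n$. Fix a curve $t$ crossing $d$ and missing $q-d$, and fix a crossing. We claim that
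\begin{equation}\label{glue}
\sigma_n(t)\in\omega_n\Z+O(1).
\end{equation}
If $m^{na}(\nu_n^\beta,d,\mu)$ is eventually bounded, then Lemma \ref{ends} and the two parts of Proposition
\ref{estimate} give
$$\sigma_n(t)-\big(\tw(t)-\tw(c_n^\beta)\big)\in\omega_n\Z+O(1).$$
In case (b)(i) the difference of twisting numbers is bounded, and \eqref{glue} follows. In case
(b)(ii) we find that $\sigma_n(t)-ws_n$ and $\sigma_n(t)-(w-1)s_n$ both lie in $\omega_n\Z+O(1)$.
Subtracting shows that $s_n$ does too, and hence so does $\sigma_n(t)$.

The lifts $e_\pm$ determined by the crossing lie in the boundary of $V_\pm$. Let $y_n^\pm$ be the
center of the ideal triangle with vertices
$$x_n(e_\pm),\qquad\rho_n(\delta)x_n(e_\pm),\qquad\rho_n(\delta)^2x_n(e_\pm).$$
If we conjugate so that $\rho_n$ converges on the stabilizer of $V_\pm$, these vertices converge to
three distinct points. So $y_n^\pm$ is a center for $V_\pm$. By \eqref{glue} there is a bounded
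sequence $z_n\in\C$ with $\rho_n(\delta)^{z_n}x_n(e_-)=x_n(e_+)$. This transformation commutes with
$\rho_n(\delta)$, so it takes $y_n^-$ to $y_n^+$. When $\rho_n$ converges on the stabilizer of $V_-$, both
$y_n^-$ and $\rho_n(\delta)^{z_n}=\exp(z_n\log\rho_n(\delta))$ are bounded. Hence $d(y_n^-,y_n^+)$ is bounded, as
required.
\end{proof}

\section{Conclusion}\label{conc}

\begin{proof}[Proof of Theorem \ref{main}]
If a subsequence of $\{\rho_n\}$ converges, Proposition \ref{necessity} gives a further subsequence
whose end invariants bound projections. If the end invariants of a subsequence bound
projections, Proposition \ref{sufficiency} gives a further subsequence which converges.
\end{proof}

\end{document}
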